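\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Pc}{P_{\mathrm c}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\mLP}{m_{\mathrm{LP}}}
\newcommand{\eP}{e_{\mathrm{Pek}}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The critical momentum of the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound on the energy-momentum relation of the Fr\"ohlich polaron which reaches the continuum threshold exactly and which is asymptotically sharp, uniformly in the total momentum, at weak and at strong coupling. It shows that the square of the momentum at which the threshold is reached is comparable to the effective mass at all couplings, and asymptotic to twice the effective mass in both limits. We also prove that this critical momentum is finite for a class of polaron-type models in every dimension $d\geq 3$.
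\end{abstract}

\maketitle

\section{Introduction and main results}

A particle coupled to a field of optical phonons is described at total momentum $P\in\R^d$ by the operator
\begin{equation*}
H(P)=\tfrac12|P-\Pf|^2+N-\phi(v)
\end{equation*}
on the bosonic Fock space over $L^2(\R^d)$. Here $\Pf$ is the momentum of the field, $N$ is the number operator, and $\phi(v)=a^*(v)+a(v)$. We are interested in lower bounds on the energy-momentum relation $E(P)\coloneqq\inf\sigma(H(P))$ under the following standing assumption.

\begin{assumption}\label{A}
The function $v$ is positive and radial, and $|k|^2\mapsto v(k)^2$ is completely monotone and vanishes at infinity. Moreover, $\int_{\R^d}v(k)^2(1+|k|^2)^{-1}\dd k<\infty$.
\end{assumption}

Up to the phase of $v$, which a unitary transformation removes, these are the models of \cite{DS,Po26} with phonon dispersion $\omega\equiv1$. The operator $H(P)$ is defined as a form sum. The main example is the Fr\"ohlich polaron at coupling $\alpha>0$, for which $d=3$ and $v(k)=\sqrt{\alpha/(2\pi^2)}\,|k|^{-1}$.

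It is known that $E$ is a non-decreasing and concave function of $|P|^2$, see \cite{Po23}, \cite[Corollary 1]{DS} and the proof of \cite[Theorem 3]{Po26}. Consequently,
\begin{equation}\label{eq:concave}
E(q)-E(0)\geq\big(E(P)-E(0)\big)\min\{1,|q|^2/|P|^2\}\qquad\text{for all }q\text{ and all }P\neq0 .
\end{equation}
The effective mass $\meff\coloneqq\lim_{P\to0}|P|^2/(2E(P)-2E(0))$ is at least one, and
\begin{equation}\label{eq:upper}
E(P)\leq E(0)+\min\Big\{1,\frac{|P|^2}{2\meff}\Big\}.
\end{equation}
The parabola in \eqref{eq:upper} comes from concavity. The value $E(0)+1$ is the bottom of the essential spectrum, see \cite{Mo06} for $v\in L^2$ and \cite{Sp88,LMM} for the Fr\"ohlich polaron. (The bound $E(P)\leq E(0)+1$ extends to all $v$ by the approximation in the proof of Proposition \ref{prop:chain}.) We define the \emph{critical momentum}
\begin{equation*}
\Pc\coloneqq\sup\{|P|:\,E(P)<E(0)+1\}.
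\end{equation*}
Thus $E(P)$ is an isolated eigenvalue for $|P|<\Pc$, and $E(P)=E(0)+1$ for $|P|\geq\Pc$.

In dimensions one and two, Spohn \cite{Sp88} showed that the Fr\"ohlich polaron has $\Pc=\infty$. In dimension three, finiteness of $\Pc$ was conjectured in \cite{Fe72,Sp88} and proved at small coupling by Dahlb\ae k \cite{Da17}. Polzer \cite[Theorem 1]{Po26} bounded $E(P)-E(P_0)$ from below in terms of the vacuum overlap $\rho(P_0)$ and the spectral gap $\Delta(P_0)$ of $H(P_0)$. His bound never exceeds $\rho(P_0)\Delta(P_0)$ and hence stays below the threshold. Recently, Schmidt \cite{Sc26} proved that $\Pc<\infty$ for every $\alpha>0$. He does not obtain an estimate on $\Pc$, and he leaves open both its dependence on $\alpha$ and the extension to $d>3$. We address these two questions.

To state our first result, consider the Pekar functional
\begin{equation*}
\mathcal P(\psi)\coloneqq\frac12\|\nabla\psi\|_2^2-\iint\frac{|\psi(x)|^2|\psi(y)|^2}{|x-y|}\dd x\dd y,\qquad\psi\in H^1(\R^3),\ \|\psi\|_2=1 .
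\end{equation*}
Its minimum $\eP$ is attained at a radial function $\psi_{\mathrm{Pek}}$, which is unique up to translations and a phase \cite{Li77}. In our units, the Landau--Pekar constant is $\mLP\coloneqq\frac{8\pi}{3}\|\psi_{\mathrm{Pek}}\|_4^4$. Brooks and Seiringer \cite{BS24}, using also \cite{MMS}, proved that
\begin{equation}\label{eq:BS}
E(P)\geq E(0)+\min\Big\{1,\frac{|P|^2}{2\mLP\alpha^4}\Big\}-C\alpha^{-\varepsilon}
\end{equation}
for large $\alpha$ and some $C,\varepsilon>0$. Because of the additive error, \eqref{eq:BS} gives no upper bound on $\Pc$. We remove this error and cover all couplings.

\begin{thrm}\label{thm:main}
There is a universal constant $C$ such that the Fr\"ohlich polaron satisfies, for all $\alpha>0$ and all $P\in\R^3$,
\begin{equation*}
E(P)\geq E(0)+\min\Big\{1,\frac{|P|^2}{2M(\alpha)}\Big\},\qquad\text{where}\quad M(\alpha)\coloneqq1+\mLP\alpha^4+C\big(\alpha+\alpha^{4-1/52}\big).
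\end{equation*}
In particular, $E(P)=E(0)+1$ whenever $|P|^2\geq2M(\alpha)$.
\end{thrm}

Together with \eqref{eq:upper}, this gives $2\meff\leq\Pc^2\leq2M(\alpha)$. Now $\meff\geq1$, and Brooks \cite[Theorem 1.1]{Br24} proved that $\meff\geq\mLP\alpha^4-C\alpha^{4-\varepsilon}$ for large $\alpha$ and some $C,\varepsilon>0$. Hence $M(\alpha)/\meff$ is bounded and tends to one as $\alpha\to0$ and as $\alpha\to\infty$, and we obtain the following.

\begin{cor}\label{cor}
For the Fr\"ohlich polaron there are $C,\varepsilon>0$ such that $2\meff\leq\Pc^2\leq C\meff$ for all $\alpha>0$, and
\begin{equation*}
\Pc=\sqrt2+O(\alpha)\quad\text{as }\alpha\to0,\qquad\qquad\Pc=\sqrt{2\mLP}\,\alpha^2\big(1+O(\alpha^{-\varepsilon})\big)\quad\text{as }\alpha\to\infty .
\end{equation*}
The ratio of $E(P)-E(0)$ to $\min\{1,|P|^2/(2\meff)\}$ lies in $[1/C,1]$ for all $\alpha>0$ and $P\neq0$. In both limits it tends to one uniformly in $P$.
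\end{cor}

The equality $\Pc^2=2\meff$ can only hold asymptotically, since $E$ is strictly concave in $|P|^2$ below the threshold \cite{Po23}. At intermediate coupling we determine $\Pc$ only up to a universal factor. The exponent $1/52$ has not been optimized. Our second result concerns general form factors.

\begin{thrm}\label{thm:general}
If $d\geq3$, then $\Pc<\infty$ for every $v$ that satisfies Assumption \ref{A}.
\end{thrm}

This includes the $d$-dimensional Fr\"ohlich models $v(k)=\sqrt\alpha\,|k|^{-(d-1)/2}$ mentioned in \cite{Sc26}. The restriction on $d$ cannot be dropped, by \cite{Sp88}. We do not treat non-constant dispersions.

Both proofs separate hard phonons, of momentum $|k|>K$, from soft ones. Such a separation, and the integrability of $|q|^{-2}$ at the origin, are also central in \cite{Sc26}. Instead of constructing the low-energy states as is done there, we estimate the diagrammatic expansion of $\langle\Omega,e^{-TH(P)}\Omega\rangle$ from \cite{DS,Po26}, where $\Omega$ is the vacuum. In Section \ref{sec:chain} we select in each diagram a minimal family of hard phonon lines which covers all the others, and we resum the remaining lines. These families resemble the laces of Brydges and Spencer \cite{BrSp}. The outcome is that $E(P)$ equals the threshold once the energy of the model without hard phonons exceeds it by a small margin. In Section \ref{sec:soft} we bound the latter energy with a Lagrange multiplier for the momentum, a device that is also used for \eqref{eq:BS} in \cite{BS24}. A path integral estimate converts the multiplier into a small increase of the form factor. For this reason the leading order of the strong coupling asymptotics, as in Lieb and Thomas \cite{LT97}, is enough for us, and \eqref{eq:BS} is not used.

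\section{Chains of hard phonons}\label{sec:chain}

We write $H_0(P)\coloneqq\frac12|P-\Pf|^2+N$. The letters $C$ and $c$ denote positive constants which may change from line to line. They are universal, except in Section \ref{sec:general}. We will use the form bounds
\begin{equation}\label{eq:LY}
\pm\phi(u)\leq tN+t^{-1}\|u\|_2^2\quad(t>0),\qquad\qquad\pm\phi(u)\leq C\big\|u/|k|\big\|_2\,(H_0(P)+1),
\end{equation}
of which the second is the commutator estimate of Lieb and Yamazaki \cite{LY58}. Applying them to small and large $|k|$ respectively, we find $b\geq1$, depending only on $v$, such that
\begin{equation}\label{eq:form}
\pm\phi(u)\leq\tfrac12H_0(P)+b\qquad\text{for all }P\text{ and all }0\leq u\leq2v .
\end{equation}
For the Fr\"ohlich polaron, splitting at $|k|=C\alpha$ gives $b\leq C(1+\alpha^2)$. For $0\leq u\leq2v$ we set
\begin{equation*}
H_u(P)\coloneqq H_0(P)-\phi(u),\qquad e(u)\coloneqq\inf_{P}\,\inf\sigma(H_u(P)),\qquad S_u(P)\coloneqq\big(H_u(P)-e(u)+1\big)^{-1}.
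\end{equation*}
Then $-b\leq e(u)\leq0$, $0\leq S_u(P)\leq1$ and $e(v)=E(0)$. As an infimum of affine functions, $e$ is concave in $u$. Let $\mathcal U$ be the set of even functions $u\in L^2(\R^d)$ with $0\leq u\leq2v$. We call a measurable function $\eta$ a \emph{vertex bound} if
\begin{equation*}
\big\|S_u(q)^{1/2}S_u(q-k)^{1/2}\big\|^2\leq\eta(k)\qquad\text{for all }u\in\mathcal U\text{ and }q,k\in\R^d .
\end{equation*}
By taking adjoints, the same bound then holds with $q+k$ in place of $q-k$.

Given $K\geq0$, a phonon of momentum $k$ is \emph{hard} if $|k|>K$. Let $\Pi$ be the projection onto the states without hard phonons and let $v_K\coloneqq v\1_{\{|k|\leq K\}}$. We denote by $H^K(P)$ the restriction of $H_{v_K}(P)$ to $\operatorname{Ran}\Pi$ and by $E^K(P)$ the bottom of its spectrum. The form of $H^K(P)$ is a restriction of the form of $H(P)$, so that $E^K(P)\geq E(P)$. Since $v>0$, both operators generate positivity improving semigroups, and therefore (see \cite[Appendix A]{Po26})
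\begin{equation}\label{eq:PF}
E(P)=-\lim_{T\to\infty}\frac1T\log\langle\Omega,e^{-TH(P)}\Omega\rangle,\qquad E^K(P)=-\lim_{T\to\infty}\frac1T\log\langle\Omega,e^{-TH^K(P)}\Omega\rangle .
\end{equation}
The aim of this section is the following criterion.

\begin{prop}\label{prop:chain}
Let $P\neq0$ and $K\geq0$, and let $\eta$ be a vertex bound. Define
\begin{equation*}
\delta\coloneqq E^K(P)-E(0)-1,\qquad g(k)\coloneqq\max\Big\{1,\frac{|P|^2}{|P-k|^2}\Big\},\qquad\Sigma\coloneqq\int_{|k|>K}v(k)^2g(k)\eta(k)\dd k .
\end{equation*}
If $\delta>0$ and $6(1+\delta^{-1})\Sigma<1$, then $E(P)\geq E(0)+1$.
\end{prop}

We first recall the expansion into diagrams. Fix $T>0$. A \emph{line} is a triple $(s,t,k)$ with $0<s<t<T$ and $k\in\R^d$, and it is present at the times in $(s,t)$. A \emph{diagram} $\gamma$ is a finite set of lines, and $\gamma(r)$ denotes the sum of the momenta of the lines present at time $r$. For $u\in\mathcal U$, let $\nu_u$ be the finite measure on diagrams which gives mass one to the empty diagram and which is given on diagrams with $n$ lines by
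\begin{equation*}
\frac1{n!}\prod_{i=1}^nu(k_i)^2e^{-(t_i-s_i)}\dd s_i\dd t_i\dd k_i .
\end{equation*}
Since $\binom nj/n!=1/(j!\,(n-j)!)$, we have for measurable $F\geq0$
\begin{equation}\label{eq:split}
\int\sum_{\beta\subseteq\gamma}F(\beta,\gamma\setminus\beta)\,\nu_u(\mathrm d\gamma)=\iint F(\beta,\gamma)\,\nu_u(\mathrm d\beta)\,\nu_u(\mathrm d\gamma).
\end{equation}

\begin{lemma}\label{lem:dyson}
Let $u\in\mathcal U$, let $I_0,\dots,I_m$ be consecutive intervals which partition $(0,T)$, and let $Q:(0,T)\to\R^d$ be equal to $Q_j$ on $I_j$. For $J\subseteq\{0,\dots,m\}$, set $A_j\coloneqq e^{-|I_j|H_u(Q_j)}$ if $j\notin J$ and $A_j\coloneqq\Pi e^{-|I_j|\Pi H_u(Q_j)\Pi}\Pi$ if $j\in J$. Then
\begin{equation*}
\langle\Omega,A_0\cdots A_m\Omega\rangle=\int_{\mathcal D}\exp\Big(-\frac12\int_0^T|Q(r)-\gamma(r)|^2\dd r\Big)\,\nu_u(\mathrm d\gamma),
\end{equation*}
where $\mathcal D$ is the set of diagrams in which no hard line is present during any $I_j$ with $j\in J$.
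\end{lemma}

\begin{proof}
For $m=0$ and $J=\emptyset$ this is the expansion of \cite[Theorem 1]{DS}, in the form given in \cite[Section 3]{Po26}, and the general case is obtained in the same way. Expand each $A_j$ into its Dyson series in $\phi(u)$. For $j\in J$, every free propagator is accompanied by $\Pi$. As $u\in L^2$, the terms of total order $n$ are bounded by $(2T\|u\|_2)^n/\sqrt{n!}$, so the series converges absolutely. Now move all annihilation operators to the right, using the canonical commutation relations and
\begin{equation*}
a_ke^{-tH_0(q)}=e^{-t}e^{-tH_0(q-k)}a_k,\qquad a_k\Pi=\1_{\{|k|\leq K\}}\Pi a_k .
\end{equation*}
Each complete pairing of the vertices yields a diagram. While a line is present, it lowers the momentum by $k$ and raises the energy by one. A hard line which passes a projection gives zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
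The function $v(k)e^{-|k|^2/n}$ is square integrable and satisfies Assumption \ref{A}, and $\eta$ is a vertex bound for it as well. Replacing $v$ by this function does not increase $\Sigma$. By \eqref{eq:LY} and \eqref{eq:form}, the corresponding energies converge to $E(P)$, $E(0)$ and $E^K(P)$ as $n\to\infty$. We may therefore assume that $v\in L^2$, and we write $S=S_v$ and $\nu=\nu_v$.

Suppose that $E(P)=E(0)+1-\varepsilon$ with $0<\varepsilon\leq1$, and set $z\coloneqq E(0)+1-\varepsilon/2$. We will show that the Laplace transform of $Z_T\coloneqq\langle\Omega,e^{-TH(P)}\Omega\rangle$ satisfies $\int_0^\infty e^{zT}Z_T\dd T<\infty$. Since $z>E(P)$, this contradicts \eqref{eq:PF}.

\emph{Step 1: resolvent bounds.} Define the bounded non-negative operators
\begin{equation*}
G\coloneqq\Pi\big(H^K(P)-z\big)^{-1}\Pi,\qquad R_j(k)\coloneqq\big(H(P-k)+j-z\big)^{-1}\quad(j=1,2).
\end{equation*}
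We claim that
\begin{equation}\label{eq:three}
G\leq(1+2/\delta)\,S(P),\qquad R_1(k)\leq3g(k)\,S(P-k),\qquad R_2(k)\leq S(P-k).
\end{equation}
The third bound holds because $z\leq E(0)+1$. For the second, \eqref{eq:concave} gives
\begin{equation*}
E(P-k)+1-z\geq\frac{1-\varepsilon}{g(k)}+\frac\varepsilon2\geq\frac1{2g(k)},
\end{equation*}
so that $(x-E(0)+1)/(x+1-z)\leq1+2g(k)\leq 3g(k)$ for $x\geq E(P-k)$. Similarly, $(x-E(0)+1)/(x-z)\leq1+2/\delta$ for $x\geq E^K(P)$. The first bound then follows from $\Pi(H^K(P)-E(0)+1)^{-1}\Pi\leq S(P)$, which is a consequence of the formula $\langle f,A^{-1}f\rangle=\sup_\psi\{2\operatorname{Re}\langle f,\psi\rangle-\langle\psi,A\psi\rangle\}$ for $A\geq1$.

\emph{Step 2: selection of a chain.} We call a set $\beta$ of $n\geq0$ hard lines a \emph{chain} if its lines can be labelled such that
\begin{equation*}
s_1<\dots<s_n,\qquad t_1<\dots<t_n,\qquad t_i<s_{i+2}\quad\text{for }1\leq i\leq n-2 .
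\end{equation*}
Let $\operatorname{cov}(\beta)\coloneqq\bigcup_i(s_i,t_i)$. For $\nu$-almost every diagram $\gamma$, all endpoints are distinct. Choose a minimal set $\beta$ of hard lines of $\gamma$ such that $\operatorname{cov}(\beta)$ contains the time intervals of all hard lines of $\gamma$. Then $\beta$ is a chain. Indeed, by minimality none of its intervals contains another one, and $s_{i+2}<t_i$ would make the line with label $i+1$ redundant. We bound the weight of $\gamma$ by summing over all chains $\beta\subseteq\gamma$ with this covering property. Lemma \ref{lem:dyson} and \eqref{eq:split} give
\begin{equation}\label{eq:cover}
Z_T\leq\int_{\text{chains}}\nu(\mathrm d\beta)\int_{\mathcal D(\beta)}\nu(\mathrm d\gamma)\,\exp\Big(-\frac12\int_0^T|P-\beta(r)-\gamma(r)|^2\dd r\Big),
\end{equation}
where $\mathcal D(\beta)$ is the set of diagrams whose hard lines are present only within $\operatorname{cov}(\beta)$.

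\emph{Step 3: resummation.} The endpoints of a chain with $n\geq1$ lines cut $(0,T)$ into intervals $I_0,\dots,I_{2n}$. No line of the chain is present during $I_0$ and $I_{2n}$, and only the $i$-th line is present during $I_{2i-1}$. For $1\leq i<n$, the interval $I_{2i}$ has the endpoints $t_i$ and $s_{i+1}$. It is either a gap, where no line of the chain is present, or an overlap of the lines $i$ and $i+1$. Conversely, the momenta, the lengths of the intervals and the $n-1$ choices between gap and overlap determine $T$ and the chain. This change of variables has Jacobian one, and the ordering of the lines cancels the factor $1/n!$ in $\nu$.

We evaluate the inner integral in \eqref{eq:cover} by Lemma \ref{lem:dyson}, with $Q=P-\beta(\cdot)$ and with $J$ the set of uncovered intervals. The factors $e^{-(t_i-s_i)}$ in $\nu(\mathrm d\beta)$ add one unit of energy for each line of the chain that is present. All integrands are non-negative, so we may integrate over the lengths first and obtain
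\begin{equation*}
\int_0^\infty e^{zT}Z_T\dd T\leq\langle\Omega,G\Omega\rangle+\sum_{n\geq1}\int_{|k_i|>K}\big\langle\Omega,GR_1(k_1)V_1R_1(k_2)\cdots V_{n-1}R_1(k_n)G\Omega\big\rangle\prod_{i=1}^nv(k_i)^2\dd k_i,
\end{equation*}
where $V_i\coloneqq G+R_2(k_i+k_{i+1})$.

Multiplying out the $V_i$ leads to products $B_0\cdots B_{2n}$ in which $0\leq B_j\leq c_jS(Q_j)$, with $c_j$ and $Q_j$ given by \eqref{eq:three}. Hence $B_j=c_jS(Q_j)^{1/2}Y_jS(Q_j)^{1/2}$ with $\|Y_j\|\leq1$. Each difference $Q_j-Q_{j-1}$ equals $\pm k_i$ for some $i$, and each $i$ occurs twice, once for each endpoint of its line. Therefore
\begin{equation*}
\|B_0\cdots B_{2n}\|\leq\prod_{j=0}^{2n}c_j\prod_{j=1}^{2n}\big\|S(Q_{j-1})^{1/2}S(Q_j)^{1/2}\big\|\leq\prod_{j=0}^{2n}c_j\prod_{i=1}^n\eta(k_i).
\end{equation*}
After summing over the choices between gap and overlap, the $n$-th term of the series is at most $(2+2/\delta)^{n+1}(3\Sigma)^n$. This is summable by assumption.
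\end{proof}

\section{The energy without hard phonons}\label{sec:soft}

We now bound $E^K(P)$ from below. The parameter $\theta$ in the next statement plays the role of a velocity.

\begin{prop}\label{prop:boost}
Let $K>0$ and $\theta\in\R^d$ with $|\theta|K\leq1/2$, and set $u_\theta(k)\coloneqq v_K(k)\big(1-(\theta\cdot k)^2\big)^{-1/2}$ for $|k|\leq K$ and $u_\theta(k)\coloneqq0$ otherwise. Then $u_\theta\in\mathcal U$, and for all $P\in\R^d$
\begin{equation*}
E^K(P)\geq\theta\cdot P-\tfrac12|\theta|^2+e(u_\theta).
\end{equation*}
\end{prop}

\begin{proof}
Let $u\in\mathcal U$ vanish for $|k|>K$, and let $X$ be a standard Brownian motion in $\R^d$. In Lemma \ref{lem:dyson} we insert
\begin{equation*}
\tfrac12|P-\gamma(r)|^2=\tfrac12|P-\theta-\gamma(r)|^2+\theta\cdot P-\tfrac12|\theta|^2-\theta\cdot\gamma(r)
\end{equation*}
and use that $\exp(-\frac12\int|f|^2\dd r)=\mathbb E[\exp(\mathrm i\int f\cdot\mathrm dX)]$ for step functions $f$. Summing the exponential series gives
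\begin{equation}\label{eq:FK}
\langle\Omega,e^{-TH_u(P)}\Omega\rangle=e^{-T(\theta\cdot P-|\theta|^2/2)}\,\mathbb E\big[e^{\mathrm i(P-\theta)\cdot X_T}e^{A(u,\theta)}\big],
\end{equation}
where $A(u,\theta)$ is the bounded random variable
\begin{equation*}
A(u,\theta)\coloneqq\iint_{0<s<t<T}\int_{\R^d}u(k)^2e^{-(t-s)(1-\theta\cdot k)}e^{-\mathrm ik\cdot(X_t-X_s)}\dd k\dd s\dd t .
\end{equation*}
Since $u$ is even, $A(u,0)$ is real, and in $\operatorname{Re}A(u,\theta)$ we may replace $e^{(t-s)\theta\cdot k}$ by $\cosh((t-s)\theta\cdot k)$. Let $F_a$ be the Fourier transform of $t\mapsto e^{-|t|}\cosh(at)$. Then
\begin{equation*}
\operatorname{Re}A(u,\theta)=\frac1{4\pi}\int_{\R^d}\int_\R u(k)^2F_{\theta\cdot k}(\tau)\,\Big|\int_0^Te^{\mathrm i\tau t-\mathrm ik\cdot X_t}\dd t\Big|^2\dd\tau\dd k .
\end{equation*}
For $|a|<1$ we have
\begin{equation*}
F_a(\tau)=\frac{2(1-a^2+\tau^2)}{(1-a^2)^2+2(1+a^2)\tau^2+\tau^4}\leq\frac{2}{1-a^2+\tau^2}\leq\frac{F_0(\tau)}{1-a^2}.
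\end{equation*}
Hence $\operatorname{Re}A(v_K,\theta)\leq A(u_\theta,0)$ for every path. We take absolute values in \eqref{eq:FK} for $u=v_K$, and then apply \eqref{eq:FK} for $u=u_\theta$ with both the momentum and the velocity set to zero. This yields
\begin{equation*}
e^{T(\theta\cdot P-|\theta|^2/2)}\langle\Omega,e^{-TH^K(P)}\Omega\rangle\leq\mathbb E\big[e^{A(u_\theta,0)}\big]=\langle\Omega,e^{-TH_{u_\theta}(0)}\Omega\rangle\leq e^{-Te(u_\theta)},
\end{equation*}
and the claim follows from \eqref{eq:PF}.
\end{proof}

A vertex bound also controls how $e(u)$ reacts to an increase of the form factor.

\begin{lemma}\label{lem:derivative}
Let $\eta$ be a vertex bound, $u\in\mathcal U$ and $0\leq w\leq u$. Then
\begin{equation*}
e(u)\geq e(u-w)-2\int_{\R^d}w(k)u(k)\eta(k)\dd k .
\end{equation*}
\end{lemma}

\begin{proof}
Given $0<\varepsilon<1$, choose $q$ and a unit vector $\psi$ in the spectral subspace of $H_u(q)$ for the interval $[e(u),e(u)+\varepsilon]$. The vector $\zeta\coloneqq(H_u(q)-e(u))\psi$ lies in the same subspace, so $\|N^{1/2}\zeta\|=O(\varepsilon)$ by \eqref{eq:form}. The pull-through formula $a_kH_u(q)=(H_u(q-k)+1)a_k-u(k)$ gives
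\begin{equation*}
a_k\psi=S_u(q-k)\big(u(k)\psi+a_k\zeta\big)
\end{equation*}
for almost every $k$. Moreover, $\langle\psi,S_u(q-k)\psi\rangle\leq\eta(k)\|S_u(q)^{-1/2}\psi\|^2\leq(1+\varepsilon)\eta(k)$. Therefore
\begin{equation*}
e(u-w)\leq\big\langle\psi,(H_u(q)+\phi(w))\psi\big\rangle\leq e(u)+\varepsilon+2(1+\varepsilon)\int wu\eta\dd k+2\|w\|_2\|N^{1/2}\zeta\|,
\end{equation*}
and we let $\varepsilon\to0$.
\end{proof}

\section{A vertex bound for the Fr\"ohlich polaron}

The form bound \eqref{eq:form} yields a vertex bound with the decay $|k|^{-2}$, see Section \ref{sec:general}. At strong coupling its prefactor is too large for Theorem \ref{thm:main}. We improve it by the Gross transformation, whose use for the Fr\"ohlich Hamiltonian is described in \cite{GW16}.

\begin{prop}\label{prop:vertex}
There are universal constants $C_0,C\geq1$ such that $\eta(k)\coloneqq Ch(|k|)$ is a vertex bound for the Fr\"ohlich polaron, where
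\begin{equation*}
h(r)\coloneqq\frac1{r^2+\mu}+\frac{\mu^2}{(r^2+\mu)^2},\qquad\mu\coloneqq C_0(1+\alpha^2).
\end{equation*}
\end{prop}

\begin{proof}
Let $u\in\mathcal U$ and define
\begin{equation*}
\Lambda\coloneqq\sqrt\mu,\qquad f(k)\coloneqq\frac{u(k)\1_{\{|k|>\Lambda\}}}{1+|k|^2/2},\qquad U\coloneqq e^{a^*(f)-a(f)} .
\end{equation*}
It is essential that $U$ does not depend on the total momentum. Fix $q$ and write $p=q-\Pf$ and $H_0=H_0(q)$. Since $(1+|k|^2)f\in L^2$, the unitary $U$ preserves the domain of $H_0$. We have $U^*a_kU=a_k+f(k)$ and, as $f$ is even, $U^*pU=p-\phi(kf)$. Using $p\cdot\phi(kf)=\phi(kf)\cdot p-a^*(|k|^2f)+a(|k|^2f)$ and the definition of $f$, we obtain $U^*H_u(q)U=H_0+W$ with
\begin{equation*}
W=-\phi\big(u\1_{\{|k|\leq\Lambda\}}\big)-\phi(kf)\cdot p-a(|k|^2f)+\tfrac12\phi(kf)^2+\|f\|_2^2-2\langle u,f\rangle .
\end{equation*}

Set $\kappa\coloneqq(\alpha/\Lambda)^{1/2}\leq C_0^{-1/4}$. From $u\leq2v$ we get
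\begin{equation*}
\|u\1_{\{|k|\leq\Lambda\}}\|_2^2\leq C\kappa^2\mu,\qquad\|kf\|_2^2\leq C\kappa^2,\qquad\|f\|_2^2\leq\langle u,f\rangle\leq C\kappa^2 .
\end{equation*}
Together with $\|\phi(w)\Psi\|\leq2\|w\|_2\|(N+1)^{1/2}\Psi\|$, these estimates bound the action on $\Psi$ of every term of $W$ except the third by $C\kappa\|(H_0+\mu)\Psi\|$. For the third term we apply the Cauchy--Schwarz inequality in each particle sector, as in \cite{FS14}:
\begin{equation*}
\|a(|k|^2f)\Psi\|^2\leq\sup_{y\in\R^3}\int_{|k|>\Lambda}\frac{16\,v(k)^2}{|y-k|^2}\dd k\;\big\|N^{1/2}|p|\Psi\big\|^2\leq C\kappa^2\|H_0\Psi\|^2 .
\end{equation*}
Here we used that, by rearrangement, $\int_{|k|>\Lambda}|k|^{-2}|y-k|^{-2}\dd k\leq8\pi/\Lambda$. We now fix $C_0$ so large that $\|W\Psi\|\leq\frac12\|(H_0+\mu)\Psi\|$. Then $\|(H_0+\mu)\Psi\|\leq2\|(H_0+W+\mu)\Psi\|$. Since $W$ is symmetric, we also have $H_0+W+\mu\geq\frac12(H_0+\mu)$. Hence
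\begin{equation}\label{eq:H2}
U^*(H_u(q)+\mu)^{-j}U\leq2^j(H_0+\mu)^{-j}\qquad\text{for }j=1,2 .
\end{equation}

For $x$ in the spectrum of $H_u(q)$, let $y\coloneqq(x-e(u)+1)^{-1}\in(0,1]$. As $e(u)\leq0$, we have $y\leq(1+\mu y)/(x+\mu)$. This gives $y\leq2\mu/(x+\mu)$ and, inserting this once more,
\begin{equation*}
y\leq\frac1{x+\mu}+\frac{2\mu^2}{(x+\mu)^2}.
\end{equation*}
With \eqref{eq:H2} we conclude that $U^*S_u(q)U\leq Ch(|q-\Pf|)$ for all $q$. The operators on the right hand side commute with each other, so
\begin{equation*}
\big\|S_u(q)^{1/2}S_u(q-k)^{1/2}\big\|^2\leq C\sup_{y\in\R^3}h(|y|)h(|y-k|)\leq Ch(0)h(|k|/2)\leq Ch(|k|).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $\psi\in H^1(\R^3)$ with $\|\psi\|_2=1$ and for $0\leq u\leq2v$, we write
\begin{equation*}
n_\psi(k)\coloneqq\int e^{-\mathrm ik\cdot x}|\psi(x)|^2\dd x,\qquad\mathcal P_u(\psi)\coloneqq\frac12\|\nabla\psi\|_2^2-\int u(k)^2|n_\psi(k)|^2\dd k .
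\end{equation*}
By scaling, $\inf\mathcal P_v=\alpha^2\eP$. We need three facts about these functionals. The first is Pekar's variational bound $E(0)\leq\alpha^2\eP$, see \cite{LT97}. The second is the coercivity estimate \cite[Lemma 2.6]{FRS}, which implies that
\begin{equation}\label{eq:coercive}
\mathcal P(\psi)\geq\eP+cD(\psi)^2,
\end{equation}
where $D(\psi)$ is the $L^2$-distance from $\psi$ to the set of minimizers of $\mathcal P$. The third is the bound
\begin{equation}\label{eq:LT}
e(u)\geq\inf\mathcal P_u-C\alpha^{2-2/13}\qquad\text{for }u\in\mathcal U\text{ and }\alpha\geq1,
\end{equation}
which we prove in Appendix \ref{app}.

\begin{prop}\label{prop:strong}
Let $|\theta|=(2/\mLP)^{1/2}\alpha^{-2}$ and $K=1/(2|\theta|)$. Then, for all sufficiently large $\alpha$,
\begin{equation*}
e(u_\theta)\geq E(0)-1-C\alpha^{-1/52}.
\end{equation*}
\end{prop}

\begin{proof}
Set $L\coloneqq\alpha^{1/52}$, $\lambda\coloneqq L^{-7}$ and $s\coloneqq|\theta|^2\alpha^2/\lambda$. For large $\alpha$ we have $L\alpha\leq K$ and $s\leq1$. Since $(1-x)^{-1/2}\leq1+\frac12x(1+x)$ for $0\leq x\leq1/4$, the function $w\coloneqq u_\theta-v_K$ satisfies
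\begin{equation}\label{eq:w}
0\leq w(k)\leq\tfrac12(\theta\cdot k)^2\big(1+(\theta\cdot k)^2\big)v_K(k).
\end{equation}
We split $w=w_1+w_2$ with $w_1\coloneqq w\1_{\{|k|\leq L\alpha\}}$. By Lemma \ref{lem:derivative} and Proposition \ref{prop:vertex},
\begin{equation}\label{eq:high}
e(v_K+w_1)-e(u_\theta)\leq C|\theta|^2\alpha\int_{L\alpha}^Kr^2h(r)\dd r\leq C|\theta|^2\alpha\Big(K+\frac{\mu^2}{L\alpha}\Big)\leq\frac CL .
\end{equation}

To estimate the effect of $w_1$, we amplify it until it becomes visible in the Pekar energy. Let $\tilde u\coloneqq v_K+w_1/s$. Write $k=\alpha\xi$, and let $\xi_1$ be the component of $\xi$ in the direction of $\theta$, so that $(\theta\cdot k)^2=s\lambda\xi_1^2$. By \eqref{eq:w} and $\lambda L^2\leq1$, we have $\tilde u\in\mathcal U$ and
\begin{equation*}
\tilde u(k)^2\leq v(k)^2\Big(1+\big(\lambda\xi_1^2+2\lambda^2L^4\big)\1_{\{|\xi|\leq L\}}\Big).
\end{equation*}
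Rescaling $\psi$ and using $|n_\psi|\leq1$, we find
\begin{equation*}
\alpha^{-2}\inf\mathcal P_{\tilde u}\geq\inf(\mathcal P-\lambda\mathcal Q)-C\lambda^2L^5,\qquad\text{where}\quad\mathcal Q(\psi)\coloneqq\int_{|\xi|\leq L}\frac{\xi_1^2}{2\pi^2|\xi|^2}|n_\psi(\xi)|^2\dd\xi .
\end{equation*}
For a minimizer of $\mathcal P$, radial symmetry and Plancherel's identity give $\mathcal Q\leq\frac{4\pi}3\|\psi_{\mathrm{Pek}}\|_4^4=\mLP/2$. Since $\|n_\psi-n_{\psi'}\|_\infty\leq2\|\psi-\psi'\|_2$, it follows that $\mathcal Q(\psi)\leq\mLP/2+CL^3D(\psi)$ for every $\psi$. By \eqref{eq:coercive},
\begin{equation*}
\inf(\mathcal P-\lambda\mathcal Q)\geq\eP-\tfrac12\lambda\mLP-C\lambda^2L^6 .
\end{equation*}
Our parameters satisfy $\lambda^2L^6=\alpha^{-2/13}=\lambda/L$. Hence \eqref{eq:LT} and $E(0)\leq\alpha^2\eP$ yield
\begin{equation*}
e(\tilde u)\geq E(0)-\alpha^2\lambda\big(\tfrac12\mLP+C/L\big).
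\end{equation*}

On states with hard phonons of momenta $k_1,\dots,k_n$, the operator $H_{v_K}(q)$ acts as $H^K(q-\sum_ik_i)+n$. Thus $e(v_K)\geq E(0)$, and the concavity of $e$ gives
\begin{equation*}
e(v_K+w_1)\geq(1-s)e(v_K)+s\,e(\tilde u)\geq E(0)-|\theta|^2\alpha^4\big(\tfrac12\mLP+C/L\big)\geq E(0)-1-C/L .
\end{equation*}
Together with \eqref{eq:high}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:concave}, it is enough to show that $\Pc^2\leq2M(\alpha)$. We apply Proposition \ref{prop:chain} with the vertex bound of Proposition \ref{prop:vertex}. Since $|P|^2\leq2|k|^2+2|P-k|^2$, we have $v(k)^2g(k)\leq C\alpha(|k|^{-2}+|P-k|^{-2})$. The function $h(\max\{|k|,K\})$ is radially non-increasing, so that by rearrangement
\begin{equation}\label{eq:Sigma}
\Sigma\leq C\alpha\int_0^\infty h(\max\{r,K\})\dd r\leq C\alpha\min\big\{\sqrt\mu,\;K^{-1}+\mu^2K^{-3}\big\}
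\end{equation}
for all $P\neq0$. We distinguish three ranges of $\alpha$.

\emph{Weak coupling.} Take $K=0$. Then $\operatorname{Ran}\Pi$ is spanned by $\Omega$, so $E^K(P)=|P|^2/2$ and $\delta\geq|P|^2/2-1$. For $\alpha\leq1$, \eqref{eq:Sigma} gives $\Sigma\leq C_1\alpha$ with a universal $C_1\geq1$. If $\alpha\leq\alpha_0\coloneqq1/(24C_1)$ and $|P|^2\geq2+24C_1\alpha$, then $6(1+\delta^{-1})\Sigma\leq3/4$. Hence $\Pc^2\leq2+24C_1\alpha$ for $\alpha\leq\alpha_0$.

\emph{Strong coupling.} Take $\theta$ and $K$ as in Proposition \ref{prop:strong}, with $\theta$ pointing in the direction of $P$. Then $\Sigma\leq C/\alpha$ by \eqref{eq:Sigma}. Propositions \ref{prop:boost} and \ref{prop:strong} show that
\begin{equation*}
\delta\geq|\theta||P|-2-C_2\alpha^{-1/52}
\end{equation*}
with a universal $C_2$. If $|\theta||P|\geq2+(C_2+1)\alpha^{-1/52}$, then $\delta\geq\alpha^{-1/52}$. In this case $6(1+\delta^{-1})\Sigma<1$ as soon as $\alpha$ exceeds a universal constant $\alpha_1$. Since $2/|\theta|=\sqrt{2\mLP}\,\alpha^2$, we obtain $\Pc^2\leq2\mLP\alpha^4+C\alpha^{4-1/52}$ for $\alpha\geq\alpha_1$.

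\emph{Intermediate coupling.} For $\alpha_0\leq\alpha\leq\alpha_1$, both $\mu$ and $b$ are bounded by universal constants. By \eqref{eq:Sigma}, there is a universal $K\geq1$ with $\Sigma\leq1/24$. Proposition \ref{prop:boost} with $\theta=P/(2K|P|)$ gives
\begin{equation}\label{eq:linear}
E^K(P)\geq\frac{|P|}{2K}-\frac18-b .
\end{equation}
Since $E(0)\leq0$, we have $\delta\geq1$ for $|P|\geq2K(b+3)$. Hence $\Pc\leq C$ in this range.

The three estimates together give $\Pc^2\leq2M(\alpha)$ if the constant in $M(\alpha)$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Here constants may depend on $d$ and $v$, but not on $K$ or $P$. For $u\in\mathcal U$ and $x\geq e(u)$ we have $x+b+1\leq(1+b)(x-e(u)+1)$. With \eqref{eq:form}, this gives
\begin{equation*}
S_u(q)\leq(1+b)\big(H_u(q)+b+1\big)^{-1}\leq C\big(1+|q-\Pf|^2\big)^{-1}.
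\end{equation*}
As at the end of the proof of Proposition \ref{prop:vertex}, it follows that $\eta(k)=C(1+|k|^2)^{-1}$ is a vertex bound.

Let $K\geq1$ and $|P|\geq4K$. Outside the ball $\{|k-P|<|P|/2\}$ we have $g\leq4$. Since $v$ is radially non-increasing and $d\geq3$, the contribution of this ball to $\Sigma$ is at most
\begin{equation*}
C\,v(P/2)^2\int_{|q|<|P|/2}\frac{\mathrm dq}{|q|^2}\leq C\,v(P/2)^2|P|^{d-2}\leq C\int_{|P|/4<|k|<|P|/2}\frac{v(k)^2}{1+|k|^2}\dd k .
\end{equation*}
Altogether, $\Sigma\leq C\int_{|k|>K}v(k)^2(1+|k|^2)^{-1}\dd k$. By Assumption \ref{A}, we can fix $K$ such that $\Sigma\leq1/24$ for all $|P|\geq4K$. The bound \eqref{eq:linear} holds for general $v$, and it shows that $\delta\geq1$ for $|P|\geq2K(b+3)$. Proposition \ref{prop:chain} now gives $\Pc\leq2K(b+3)$.
\end{proof}

\appendix
\section{Comparison with the Pekar functional}\label{app}

We prove \eqref{eq:LT} by adapting the argument of Lieb and Thomas \cite{LT97} to a general form factor.

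\begin{lemma}
For the Fr\"ohlich polaron with $\alpha\geq1$, every $u\in\mathcal U$ satisfies $e(u)\geq\inf\mathcal P_u-C\alpha^{2-2/13}$.
\end{lemma}

\begin{proof}
Let $t\coloneqq\alpha^{-2/13}$. We make four approximations, each at a cost of at most $Ct\alpha^2$.

First, let $\Lambda\coloneqq\alpha t^{-2}$. By \eqref{eq:LY}, $\pm\phi(u\1_{\{|k|>\Lambda\}})\leq Ct(H_0(P)+1)$. By \eqref{eq:form} and $e(u)\leq0$, unit vectors of energy at most $e(u)+1$ satisfy $\langle H_0(P)\rangle\leq C\alpha^2$. Hence $e(u)\geq e(u\1_{\{|k|\leq\Lambda\}})-Ct\alpha^2$. Cutting off $u$ does not decrease $\mathcal P_u$, so we may assume that $u$ vanishes for $|k|>\Lambda$. Then $\|u\|_2^2\leq C\alpha^2t^{-2}$.

Second, $e(u)$ is the bottom of the spectrum of the translation invariant operator
\begin{equation*}
\mathbb H\coloneqq-\tfrac12\Delta_x+N-\phi(u_x),\qquad u_x(k)\coloneqq u(k)e^{-\mathrm ik\cdot x},
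\end{equation*}
whose fibers are the $H_u(P)$. By the IMS localization formula and translation invariance, it suffices to bound $\mathbb H$ on states supported in $|x|\leq\ell\coloneqq\alpha^{-1}t^{-1/2}$. The error is $C\ell^{-2}=Ct\alpha^2$.

Third, cover the ball $\{|k|\leq\Lambda\}$ by disjoint cubes $B_1,\dots,B_m$ of side length $\alpha t^2$, where $m\leq Ct^{-12}=Ct\alpha^2$. Let $Y$ be the orthogonal projection onto the span of the functions $u\1_{B_j}$, and let $Y^\perp\coloneqq1-Y$. For $|x|\leq\ell$, the function $k\mapsto e^{-\mathrm ik\cdot x}$ varies by at most $C\alpha t^2\ell$ on each cube. Therefore
\begin{equation*}
\mathrm d\Gamma(Y^\perp)-\phi(Y^\perp u_x)\geq-\|Y^\perp u_x\|_2^2\geq-C(\alpha t^2\ell)^2\|u\|_2^2\geq-Ct\alpha^2 .
\end{equation*}

Fourth, we use the resolution of the identity by coherent states $|z\rangle$, $z\in\operatorname{Ran}Y$, for the remaining modes. With $\mathrm dz$ the suitably normalized Lebesgue measure,
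\begin{equation*}
\mathrm d\Gamma(Y)-\phi(Yu_x)=\int\big(\|z\|_2^2-\operatorname{rank}Y-2\operatorname{Re}\langle z,u_x\rangle\big)\,|z\rangle\langle z|\dd z,
\end{equation*}
and $\operatorname{rank}Y\leq m\leq Ct\alpha^2$. For every $z$ and every normalized $\psi\in H^1(\R^3)$, completing the square gives
\begin{equation*}
\tfrac12\|\nabla\psi\|_2^2+\|z\|_2^2-2\operatorname{Re}\langle z,u\,n_\psi\rangle\geq\mathcal P_u(\psi).
\end{equation*}
Hence $-\frac12\Delta_x+\mathrm d\Gamma(Y)-\phi(Yu_x)\geq\inf\mathcal P_u-Ct\alpha^2$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br24} M.~Brooks, \emph{Proof of the Landau--Pekar formula for the effective mass of the polaron at strong coupling}, arXiv:2409.08835.

\bibitem{BS24} M.~Brooks and R.~Seiringer, \emph{The Fr\"ohlich polaron at strong coupling -- Part II: Energy-momentum relation and effective mass}, arXiv:2211.03353.

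\bibitem{BrSp} D.~Brydges and T.~Spencer, \emph{Self-avoiding walk in 5 or more dimensions}, Comm. Math. Phys. \textbf{97} (1985).

\bibitem{Da17} J.~Dahlb\ae k, \emph{Spectral analysis of large particle systems}, PhD thesis, Aarhus University, 2017.

\bibitem{DS} D.~Desio and R.~Seiringer, \emph{Dyson expansion for form-bounded perturbations and applications to the polaron problem}, arXiv:2512.13443.

\bibitem{FRS} D.~Feliciangeli, S.~Rademacher and R.~Seiringer, \emph{Persistence of the spectral gap for the Landau--Pekar equations}, arXiv:2009.06430.

\bibitem{Fe72} R.~P.~Feynman, \emph{Statistical Mechanics: A Set of Lectures}, Benjamin, 1972.

\bibitem{FS14} R.~L.~Frank and B.~Schlein, \emph{Dynamics of a strongly coupled polaron}, Lett. Math. Phys. \textbf{104} (2014).

\bibitem{GW16} M.~Griesemer and A.~W\"unsch, \emph{Self-adjointness and domain of the Fr\"ohlich Hamiltonian}, J. Math. Phys. \textbf{57} (2016), 021902.

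\bibitem{LMM} J.~Lampart, D.~Mitrouskas and K.~My\'sliwy, \emph{On the global minimum of the energy-momentum relation for the polaron}, Math. Phys. Anal. Geom. \textbf{26} (2023), 17.

\bibitem{Li77} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977).

\bibitem{LT97} E.~H.~Lieb and L.~E.~Thomas, \emph{Exact ground state energy of the strong-coupling polaron}, Comm. Math. Phys. \textbf{183} (1997).

\bibitem{LY58} E.~H.~Lieb and K.~Yamazaki, \emph{Ground-state energy and effective mass of the polaron}, Phys. Rev. \textbf{111} (1958), 728--733.

\bibitem{MMS} D.~Mitrouskas, K.~My\'sliwy and R.~Seiringer, \emph{Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron}, arXiv:2203.02454.

\bibitem{Mo06} J.~S.~M\o ller, \emph{The polaron revisited}, Rev. Math. Phys. \textbf{18} (2006).

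\bibitem{Po23} S.~Polzer, \emph{Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron}, arXiv:2206.14425.

\bibitem{Po26} S.~Polzer, \emph{Lower bound on the energy-momentum relation of the polaron}, arXiv:2607.05286.

\bibitem{Sc26} T.~Schmidt, \emph{The Fr\"ohlich polaron at large total momentum in $d=3$}, arXiv:2610.16081.

\bibitem{Sp88} H.~Spohn, \emph{The polaron at large total momentum}, J. Phys. A \textbf{21} (1988).

\end{thebibliography}

\end{document}
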